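\documentclass[12pt,leqno]{amsart}
\usepackage{amssymb,amsmath,amsthm,enumerate}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{example}[lemma]{Example}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\bk}{\mathbf{k}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\A}{\widehat{\mathcal{A}}}
\newcommand{\tA}{\widetilde{\mathcal{A}}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\M}{\mathbf{M}}
\newcommand{\F}{\mathsf{F}}
\newcommand{\al}{\alpha}
\newcommand{\wt}{\operatorname{wt}}
\newcommand{\pair}[1]{(\!(#1)\!)}

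\title[The PBW theorem for bosonic extensions]{A short proof of the PBW theorem for bosonic extensions of quantum groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the PBW theorem of Oh and Park for the bosonic extension $\A$ of a quantum group. The theorem says that the PBW monomials attached to any positive braid word form an orthogonal basis of a subalgebra, gives their norms, and provides a Levendorskii--Soibelman formula. Our main observation is that the braid invariance of the bilinear form is automatic: every algebra endomorphism of $\A$ that commutes with the shift and acts isometrically on weights preserves the form. The proof moves one factor repeatedly around a twisted trace. No PBW theory for quantum groups, comparison with Lusztig's symmetries, or braid relation is used, and the argument applies in every symmetrizable type.
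\end{abstract}

\setcounter{tocdepth}{1}
\maketitle
\tableofcontents

\section{Introduction}

The \emph{bosonic extension} $\A$ of a quantum group $\U_q(\g)$ has generators $f_{i,p}$ ($i\in I$, $p\in\Z$). For each $p$ they generate a copy of $\U_q^-(\g)$. Adjacent copies satisfy $q$-boson relations, and distant copies $q$-commute. Hernandez and Leclerc \cite{HL} found this algebra, in type $ADE$, as a presentation of the quantum Grothendieck ring of a category of modules over a quantum affine algebra. The braid group of $\g$ acts on $\A$ by automorphisms $\T_i$ (see \cite{KKOP1,JLO} for finite type and \cite{KKOP3} in general). Thus a sequence $(i_1,\dots,i_L)\in I^L$ and an integer $\xi$ determine \emph{PBW root vectors}
\[
\F_k=\T_{i_1}\cdots\T_{i_{k-1}}(f_{i_k,\xi})\qquad(1\le k\le L).
\]
For $\g$ of finite type, Oh and Park introduced a bilinear form $\pair{\ ,\ }$ on $\A$ and proved that the ordered monomials in $\F_r,\dots,\F_s$ are an orthogonal basis of the algebra these vectors generate. They also computed the norms and established a straightening law of Levendorskii--Soibelman type \cite[Theorem 7.11]{OP}. This PBW theory underlies the recent work on cluster structures of bosonic extensions (see \cite{Bi} and the references there).

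The proof in \cite{OP} compares $\T_i$ with Lusztig's symmetry by an induction on minimal pairs. It then imports the PBW theory of $\U_q^-(\g)$ to treat locally reduced sequences, and deduces from that case that $\T_i$ preserves the form. Arbitrary sequences are reached through Garside theory, one braid move at a time.

The most direct treatment known to us is due to Kashiwara, Kim, Oh and Park, who work in symmetrizable type and also handle integral forms and global bases. In \cite{KKOP2} they decompose $\A$ into copies of $\U_q^-(\g)$ by constructing a faithful representation, and they express the form through a linear functional $\M$. In \cite{KKOP3} they construct the $\T_i$ from Lusztig's symmetries, show that these automorphisms preserve the form, and identify the span of the PBW monomials with an intersection of two subalgebras.

The point of this paper is that the invariance of the form needs no study of the $\T_i$. Let $\D$ be the shift $f_{i,p}\mapsto f_{i,p+1}$. The functional $\M=\pair{\,\cdot\,,1}$ determines the form, and it is a twisted trace:
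\[
\M(xy)=\M(y\,\D^2x).
\]
If an endomorphism $\phi$ commutes with $\D$, then $\M\circ\phi$ satisfies the same identity. Carry the leftmost factor of an ordered monomial $n$ times around this trace. It returns shifted by $\D^{2n}$. For large $n$ its image under $\phi$ lies far from the image of the other factors, whatever $\phi$ is, and so the value splits as a product. If $\phi$ acts isometrically on weights, that product is zero. This gives $\M\circ\phi=\M$, and hence the invariance (Theorem \ref{thm:inv}). We also obtain the decomposition of $\A$ from a single overlap check, in place of a faithful representation or a quantum Grothendieck ring.

To our knowledge, Theorem \ref{thm:inv} and its proof are new. The device of moving a factor around a trace is an old one in statistical mechanics; compare Gaudin's proof of Wick's theorem \cite{Gau}. The lemmas are known, and we prove them all directly. Lemmas \ref{lem:mult} and \ref{lem:serial} correspond to \cite[Theorem 6.4 and Lemma 3.3]{OP}. The description of the form by $\M$ in Lemma \ref{lem:trace} is due to \cite{KKOP2}, and the adjunction behind it is \cite[Corollary 6.5]{OP}. The intersection argument in Section \ref{sec:pbw} is that of \cite[Proposition 4.7]{KKOP3}, and the straightening law in symmetrizable type is \cite[Proposition 4.13]{KKOP3}.

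We quote only three things: the basic properties of Lusztig's form, the diamond lemma, and the existence of the automorphisms $\T_i$. The last is needed to state the theorem and is quoted in \cite{OP} as well.

Section \ref{sec:prelim} fixes the notation. Section \ref{sec:boson} decomposes $\A$. Section \ref{sec:form} proves the invariance of the form, and Section \ref{sec:pbw} proves the PBW theorem.

\subsection*{Convention}
\begin{enumerate}[{\rm (1)}]
\item Algebras and their homomorphisms are unital and defined over $\bk=\mathbb{Q}(q^{1/2})$. For subspaces $X,Y$ of an algebra, $XY$ is the span of the products $xy$.
\item We write $[a,b]=\{k\in\Z\mid a\le k\le b\}$. An empty product equals $1$.
\end{enumerate}

\section{Preliminaries}\label{sec:prelim}

This section collects the standard facts on $\U_q^-(\g)$ that we need. They can be found in \cite[\S3.4]{K} and \cite[\S\S1.2, 1.4]{L}, where Lusztig's $v$ is our $q^{-1}$.

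\subsection{Quantum groups}
Let $(c_{i,j})_{i,j\in I}$ be a symmetrizable generalized Cartan matrix. The root lattice $\mathsf{Q}=\bigoplus_{i\in I}\Z\al_i$ has a symmetric form $(\al_i,\al_j)=d_ic_{i,j}$ with $d_i\in\Z_{>0}$. This form is preserved by the reflections $s_i\colon\al_j\mapsto\al_j-c_{i,j}\al_i$. Put
\[
q_i=q^{d_i},\qquad z_i=q_i^{-1}-q_i,\qquad \kappa_i=q_i^{1/2}z_i,\qquad
[n]_i=\frac{q_i^n-q_i^{-n}}{q_i-q_i^{-1}},
\]
and $[n]_i!=[1]_i\cdots[n]_i$.

Let $\mathcal{F}$ be the free algebra on $f_i$ ($i\in I$), graded by $\wt f_i=-\al_i$, and put $f_i^{(n)}=f_i^n/[n]_i!$. Then $\U^-=\U_q^-(\g)$ is the quotient of $\mathcal{F}$ by the ideal $J$ generated by the Serre elements
\[
\sum_{a+b=1-c_{i,j}}(-1)^bf_i^{(a)}f_jf_i^{(b)}\qquad(i\ne j).
\]

\subsection{Bilinear forms and $q$-derivations}
Define linear operators $\partial_i,\partial_i^\star$ on $\mathcal{F}$ by $\partial_if_j=\partial_i^\star f_j=\delta_{i,j}z_i$ and, for homogeneous $x,y$,
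\begin{equation}\label{eq:leibniz}
\begin{aligned}
\partial_i(xy)&=\partial_i(x)\,y+q^{(\al_i,\wt x)}x\,\partial_i(y),\\
\partial_i^\star(xy)&=x\,\partial_i^\star(y)+q^{(\al_i,\wt y)}\partial_i^\star(x)\,y.
\end{aligned}
\end{equation}
They are $z_i$ times the usual operators $e_i'$ and $e_i^\star$. They preserve $J$, so they act on $\U^-$.

Let $(\ ,\ )_L$ be Lusztig's form on $\U^-$. It is symmetric, distinct weight spaces are orthogonal, and $(1,1)_L=1$. Left and right multiplication by $f_i$ have the adjoints $(1-q_i^2)^{-1}e_i'$ and $(1-q_i^2)^{-1}e_i^\star$. Following \cite{OP}, we multiply this form by $\prod_i\kappa_i^{2n_i}$ in weight $-\sum_in_i\al_i$, and we call the result $(\ ,\ )_{\U}$. Since $\kappa_i^2/(1-q_i^2)=z_i$, we have
\begin{equation}\label{eq:adj}
(f_ix,y)_{\U}=(x,\partial_iy)_{\U},\qquad (xf_i,y)_{\U}=(x,\partial_i^\star y)_{\U}.
\end{equation}
By \eqref{eq:leibniz}, $\partial_i(f_i^n)=q_i^{1-n}z_i[n]_if_i^{n-1}$. Therefore
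\begin{equation}\label{eq:rankone}
(f_i^m,f_i^n)_{\U}=\delta_{m,n}\,q_i^{-n(n-1)/2}z_i^n\,[n]_i!.
\end{equation}

\section{Bosonic extensions}\label{sec:boson}

Here we define $\A$ and show that, as a vector space, it is a tensor product of copies of $\U^-$.

For $(i,p)\in I\times\Z$, give the symbol $f_{i,p}$ the \emph{level} $p$ and the weight $(-1)^{p+1}\al_i$. For homogeneous $x,y$ put
\[
[x,y]_q=xy-q^{-(\wt x,\wt y)}yx,
\]
and extend this bracket bilinearly.

\begin{definition}
Let $\tA$ be the algebra with generators $f_{i,p}$ and relations
\begin{equation}\label{eq:rel}
[f_{i,m},f_{j,p}]_q=\delta_{i,j}\,\delta_{m+1,p}\,(1-q_i^2)\qquad(m<p).
\end{equation}
Let $\iota_p\colon\mathcal{F}\to\tA$ be the homomorphism $f_i\mapsto f_{i,p}$. The \emph{bosonic extension} $\A$ is the quotient of $\tA$ by the ideal generated by all the $\iota_p(J)$.
\end{definition}

The algebra $\A=\bigoplus_{\beta\in\mathsf{Q}}\A_\beta$ is graded by weight. It has the automorphism $\D\colon f_{i,p}\mapsto f_{i,p+1}$, which changes the sign of weights. We write $\A_{[p]}$, $\A_{\ge p}$, $\A_{<p}$, etc., for the subalgebras generated by the generators of level $p$, level $\ge p$, level $<p$, etc. By \eqref{eq:rel},
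\begin{equation}\label{eq:far}
[\A_{<p},\A_{>p}]_q=0.
\end{equation}

An \emph{ordered product}, in $\tA$ or in $\A$, is an expression
\[
\cdots\iota_1(x_1)\,\iota_0(x_0)\,\iota_{-1}(x_{-1})\cdots,
\]
where the $x_m\in\mathcal{F}$ are homogeneous and almost all equal to $1$. To \emph{cut it at $p$} is to write it as $uv$, where $u$ consists of the factors of level $>p$ and $v$ of those of level $\le p$. We then write $\partial_i^\star u$ for $u$ with $x_{p+1}$ replaced by $\partial_i^\star x_{p+1}$, and $\partial_iv$ for $v$ with $x_p$ replaced by $\partial_ix_p$.

\begin{lemma}\label{lem:mult}
Let $uv$ be an ordered product cut at $p$, and put $\gamma=\wt f_{i,p+1}=-\wt f_{i,p}$. In $\tA$, and hence in $\A$, we have
\begin{align}
f_{i,p}\cdot uv&=q^{(\gamma,\wt u)}\bigl(u\,(f_{i,p}v)+q_i^{-1}(\partial_i^\star u)\,v\bigr),\label{eq:left}\\
uv\cdot f_{i,p+1}&=q^{-(\gamma,\wt v)}\bigl((uf_{i,p+1})\,v+q_i^{-1}u\,(\partial_iv)\bigr).\label{eq:right}
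\end{align}
\end{lemma}

\begin{proof}
For homogeneous $x\in\mathcal{F}$ we have
\begin{align*}
q^{(\al_i,\wt x)}f_{i,p}\,\iota_{p+1}(x)&=\iota_{p+1}(x)\,f_{i,p}+q_i^{-1}\iota_{p+1}(\partial_i^\star x),\\
q^{(\al_i,\wt x)}\iota_p(x)\,f_{i,p+1}&=f_{i,p+1}\,\iota_p(x)+q_i^{-1}\iota_p(\partial_ix).
\end{align*}
Indeed, for $x=f_j$ these are \eqref{eq:rel}, and they pass to products by \eqref{eq:leibniz}. The exponent $(\al_i,\wt x)$ equals both $-(\gamma,\wt\iota_{p+1}(x))$ and $(\gamma,\wt\iota_p(x))$. Finally, by \eqref{eq:rel}, $[f_{i,p},w]_q=0$ for each factor $w$ of level $>p+1$, and $[w,f_{i,p+1}]_q=0$ for each factor $w$ of level $<p$.
\end{proof}

Below, $\bigotimes_{p\in\Z}$ denotes the restricted tensor product, spanned by the tensors with almost all entries equal to $1$.

\begin{lemma}\label{lem:serial}
Taking ordered products gives a linear isomorphism $\bigotimes_{p\in\Z}\U^-\to\A$.
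\end{lemma}

\begin{proof}
Read \eqref{eq:rel} as a rule for rewriting $f_{i,m}f_{j,p}$ when $m<p$. It replaces a word by a shorter word and by a rearrangement having fewer pairs of letters in increasing order of level. So rewriting terminates. The diamond lemma \cite[Theorem 1.2]{Be} then says that the words with weakly decreasing levels form a basis of $\tA$, provided that the two reductions of each overlap agree.

An overlap is a product $xyz$ of generators with strictly increasing levels. Write the three relations as
\[
xy=a\,yx+\lambda,\qquad yz=b\,zy+\mu,\qquad xz=c\,zx.
\]
The two reductions of $xyz$ are
\[
abc\,zyx+\lambda z+ac\,\mu x\qquad\text{and}\qquad abc\,zyx+bc\,\lambda z+\mu x.
\]
If $\lambda\ne0$, then $\wt x+\wt y=0$, so $bc=1$. If $\mu\ne0$, then $\wt y+\wt z=0$, so $ac=1$. Hence the reductions agree, and $\tA\simeq\bigotimes_{p\in\Z}\mathcal{F}$.

Let $K\subset\tA$ be the span of the ordered products with some $x_m\in J$. Since $J$ is an ideal stable under $\partial_i$ and $\partial_i^\star$, Lemma \ref{lem:mult} shows that $K$ is a two-sided ideal. It is therefore the ideal generated by the $\iota_p(J)$, and $\A=\tA/K\simeq\bigotimes_{p\in\Z}\U^-$.
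\end{proof}

Rewriting creates no new letters. So $\A_{>p}$ and $\A_{\le p}$ are spanned by the ordered products in their own levels, and multiplication is an isomorphism
\begin{equation}\label{eq:cut}
\A_{>p}\otimes\A_{\le p}\xrightarrow{\ \sim\ }\A.
\end{equation}
Taking $v=1$ in \eqref{eq:left} and $u=1$ in \eqref{eq:right}, we also obtain
\begin{equation}\label{eq:stable}
[f_{i,p},\A_{>p}]_q\subset\A_{>p},\qquad[\A_{\le p},f_{i,p+1}]_q\subset\A_{\le p}.
\end{equation}

\section{Bilinear form and braid group actions}\label{sec:form}

We now express the form of Oh and Park through a twisted trace, and deduce its invariance.

\subsection{Bilinear form on $\A$}
Lemma \ref{lem:serial} allows the following definition.

\begin{definition}[{\cite[Definition 4.5]{OP}}]
The form $\pair{\ ,\ }$ on $\A$ is the tensor product of the forms $(\ ,\ )_{\U}$. Its value on the ordered products with entries $(x_p)$ and $(y_p)$ is $\prod_p(x_p,y_p)_{\U}$.
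\end{definition}

By construction, this form is symmetric and $\D$-invariant, distinct weight spaces are orthogonal, and
\begin{equation}\label{eq:factor}
\pair{uv,u'v'}=\pair{u,u'}\pair{v,v'}\qquad(u,u'\in\A_{>p},\ v,v'\in\A_{\le p}).
\end{equation}
Put $\M(x)=\pair{x,1}$. Then $\M(1)=1$, $\M\circ\D=\M$, $\M(\A_\beta)=0$ for $\beta\ne0$, and
\begin{equation}\label{eq:Mfactor}
\M(uv)=\M(u)\M(v)\qquad(u\in\A_{>p},\ v\in\A_{\le p}).
\end{equation}
For $\beta\in\mathsf{Q}$ put $N(\beta)=(\beta,\beta)/2$.

\begin{lemma}\label{lem:trace}
For $x\in\A_\beta$ and $y\in\A$, we have
\begin{enumerate}[{\rm (i)}]
\item $\pair{x,y}=q^{-N(\beta)}\,\M(x\,\D y)$,
\item $\M(xy)=\M(y\,\D^2x)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Fix $(i,p)$ and put $\gamma=\wt f_{i,p+1}$. We claim that
\begin{equation}\label{eq:move}
q^{N(\beta)}\pair{x,f_{i,p}\,y}=q^{N(\beta+\gamma)}\pair{xf_{i,p+1},y}.
\end{equation}
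We may assume that $x=uv$ and $y=u'v'$ are ordered products cut at $p$. By \eqref{eq:adj} we can set
\begin{align*}
X&=\pair{u,u'}\pair{v,f_{i,p}v'}=\pair{u,u'}\pair{\partial_iv,v'},\\
Y&=\pair{u,\partial_i^\star u'}\pair{v,v'}=\pair{uf_{i,p+1},u'}\pair{v,v'}.
\end{align*}
Here $X=0$ unless $\wt u'=\wt u$, and $Y=0$ unless $\wt u'=\wt u+\gamma$. Since $q^{(\gamma,\gamma)}=q_i^2$, Lemma \ref{lem:mult} and \eqref{eq:factor} give
\begin{align*}
\pair{x,f_{i,p}\,y}&=q^{(\gamma,\wt u')}(X+q_i^{-1}Y)=q^{(\gamma,\wt u)}(X+q_iY),\\
\pair{xf_{i,p+1},y}&=q^{-(\gamma,\wt v)}q_i^{-1}(X+q_iY).
\end{align*}
This proves \eqref{eq:move}, because $q^{N(\beta+\gamma)-N(\beta)}=q_i\,q^{(\gamma,\beta)}$.

Now let $y$ be a word in the generators. Moving its letters across one at a time by \eqref{eq:move}, we get $q^{N(\beta)}\pair{x,y}=q^{N(\beta')}\M(x\,\D y)$, where $\beta'$ is the weight of $x\,\D y$. The factor $q^{N(\beta')}$ can be dropped, since $\M(x\,\D y)=0$ unless $\beta'=0$.

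(ii) The form is symmetric and distinct weight spaces are orthogonal. So (i) gives $\M(x\,\D w)=\M(w\,\D x)$ for all $w\in\A$. Take $w=\D^{-1}y$ and use $\M\circ\D=\M$.
\end{proof}

The next theorem is the key step of the paper.

\begin{theorem}\label{thm:inv}
Let $\phi$ be an algebra endomorphism of $\A$ that commutes with $\D$. Suppose that $\phi(\A_\beta)\subset\A_{\sigma\beta}$ for all $\beta$, where $\sigma$ is an automorphism of $\mathsf{Q}$ preserving $(\ ,\ )$. Then
\[
\pair{\phi(x),\phi(y)}=\pair{x,y}\qquad\text{for all }x,y\in\A.
\]
\end{theorem}

\begin{proof}
Put $\M'=\M\circ\phi$. By Lemma \ref{lem:trace}\,(i), it suffices to show that $\M'=\M$. The algebra $\A$ is spanned by $1$ and the products $uv$ in which, for some $p$, the element $u\in\A_{[p]}$ has nonzero weight and $v\in\A_{<p}$ is homogeneous. We have $\M'(1)=1$, and $\M(uv)=0$ by \eqref{eq:Mfactor}. So we must show that $\M'(uv)=0$.

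Since $\phi$ commutes with $\D$, Lemma \ref{lem:trace}\,(ii) holds for $\M'$ as well. Put $c=q^{-(\wt u,\wt v)}$. For $n\ge0$, that identity and \eqref{eq:far} give
\[
\M'\bigl(\D^{2n}(u)\,v\bigr)=\M'\bigl(v\,\D^{2n+2}(u)\bigr)=c\,\M'\bigl(\D^{2n+2}(u)\,v\bigr).
\]
Hence
\[
\M'(uv)=c^n\,\M\bigl(\D^{2n}(\phi(u))\,\phi(v)\bigr)\qquad\text{for every }n\ge0.
\]
Each element of $\A$ involves only finitely many levels. We may thus choose $m$ with $\phi(v)\in\A_{\le m}$, and then $n$ with $\D^{2n}(\phi(u))\in\A_{>m}$. By \eqref{eq:Mfactor}, the right side is then $c^n\,\M(\phi(u))\,\M(\phi(v))$. This is zero, because $\phi(u)$ has nonzero weight.
\end{proof}

\subsection{Braid group actions}
For each $i\in I$ there is an automorphism $\T_i$ of $\A$ such that $\T_i^{\pm1}(f_{i,p})=f_{i,p\pm1}$ and, for $j\ne i$,
\begin{align*}
\T_i(f_{j,p})&=\kappa_i^{c_{i,j}}\sum_{a+b=-c_{i,j}}(-q_i)^b\,f_{i,p}^{(a)}f_{j,p}f_{i,p}^{(b)},\\
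\T_i^{-1}(f_{j,p})&=\kappa_i^{c_{i,j}}\sum_{a+b=-c_{i,j}}(-q_i)^b\,f_{i,p}^{(b)}f_{j,p}f_{i,p}^{(a)}.
\end{align*}
These automorphisms satisfy the braid relations. See \cite[Theorem 2.3]{KKOP1} and \cite[Theorem 8.1]{JLO} for finite type, and \cite[Theorem 3.1]{KKOP3} in general.

The proof of the PBW theorem uses only two features of these formulas:
\begin{enumerate}[{\rm (T1)}]
\item $\T_i$ commutes with $\D$ and maps $\A_\beta$ to $\A_{s_i\beta}$;
\item $\T_i^{\pm1}(f_{i,p})=f_{i,p\pm1}$, and $\T_i^{\pm1}(f_{j,p})\in\A_{[p]}$ for $j\ne i$.
\end{enumerate}
Property (T1) and Theorem \ref{thm:inv} give the following.

\begin{corollary}\label{cor:inv}
Each $\T_i$ preserves the bracket $[\ ,\ ]_q$ and the form $\pair{\ ,\ }$.
\end{corollary}

\section{PBW bases for arbitrary sequences}\label{sec:pbw}

The PBW theorem now follows by transporting the decomposition \eqref{eq:cut} along a braid word. The use of the subalgebras $\B_k^\pm$ below follows \cite[\S4]{KKOP3}.

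Fix any sequence $(i_1,\dots,i_L)\in I^L$ and any $\xi\in\Z$. For $k\in[0,L]$ put
\[
\T_{\le k}=\T_{i_1}\cdots\T_{i_k},\qquad
\B_k^+=\T_{\le k}(\A_{\ge\xi}),\qquad
\B_k^-=\T_{\le k}(\A_{<\xi}).
\]
The \emph{PBW root vectors} are
\begin{equation}\label{eq:F}
\F_k=\T_{\le k-1}(f_{i_k,\xi})=\T_{\le k}(f_{i_k,\xi-1})\in\B_{k-1}^+\cap\B_k^-\qquad(k\in[1,L]).
\end{equation}
For $[r,s]\subset[1,L]$ and $\mathbf{a}=(a_r,\dots,a_s)\in\Z_{\ge0}^{[r,s]}$, the corresponding \emph{PBW monomial} is
\[
\F(\mathbf{a})=\F_s^{a_s}\F_{s-1}^{a_{s-1}}\cdots\F_r^{a_r}.
\]
Let $P[r,s]$ be the linear span of these monomials. In particular, $P[r,r-1]=\bk$.

\begin{lemma}\label{lem:chain}\
\begin{enumerate}[{\rm (i)}]
\item For $k\in[0,L]$, multiplication $\B_k^+\otimes\B_k^-\to\A$ is bijective, and
\[
\pair{uv,u'v'}=\pair{u,u'}\pair{v,v'}\qquad(u,u'\in\B_k^+,\ v,v'\in\B_k^-).
\]
\item For $k\in[1,L]$, we have $[\F_k,\B_k^+]_q\subset\B_k^+$ and $[\B_{k-1}^-,\F_k]_q\subset\B_{k-1}^-$.
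\item For $k\in[1,L]$, we have $\B_k^+\subset\B_{k-1}^+$ and $\B_{k-1}^-\subset\B_k^-\subset\bk[\F_k]\,\B_{k-1}^-$.
\end{enumerate}
\end{lemma}

\begin{proof}
Take $p=\xi-1$. By Corollary \ref{cor:inv}, applying $\T_{\le k}$ to \eqref{eq:cut} and \eqref{eq:factor} gives (i). Applying $\T_{\le k}$ to the first inclusion in \eqref{eq:stable} and $\T_{\le k-1}$ to the second gives (ii).

Put $i=i_k$. By (T2), $\T_i$ maps $\A_{\ge\xi}$ into itself and $\T_i^{-1}$ maps $\A_{<\xi}$ into itself. By \eqref{eq:stable}, $\A_{<\xi}f_{i,\xi}\subset f_{i,\xi}\A_{<\xi}+\A_{<\xi}$, so $\bk[f_{i,\xi}]\,\A_{<\xi}$ is a subalgebra. By (T2), it contains $\T_i(f_{j,m})$ for all $j\in I$ and $m<\xi$. Thus
\[
\T_i(\A_{\ge\xi})\subset\A_{\ge\xi},\qquad
\A_{<\xi}\subset\T_i(\A_{<\xi})\subset\bk[f_{i,\xi}]\,\A_{<\xi}.
\]
Applying $\T_{\le k-1}$ gives (iii).
\end{proof}

We can now prove the main theorem. In finite type it is \cite[Theorem 7.11]{OP}.

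\begin{theorem}\label{thm:main}
Let $1\le r\le s\le L$.
\begin{enumerate}[{\rm (i)}]
\item The monomials $\F(\mathbf{a})$, $\mathbf{a}\in\Z_{\ge0}^{[r,s]}$, form an orthogonal basis of the subalgebra generated by $\F_r,\dots,\F_s$.
\item For $\mathbf{a},\mathbf{b}\in\Z_{\ge0}^{[r,s]}$,
\[
\pair{\F(\mathbf{a}),\F(\mathbf{b})}=\prod_{k=r}^s\delta_{a_k,b_k}\,q_{i_k}^{-a_k(a_k-1)/2}\,(q_{i_k}^{-1}-q_{i_k})^{a_k}\,[a_k]_{i_k}!.
\]
\item For $r\le k<t\le s$, there are scalars $A_{\mathbf{c}}\in\bk$, almost all zero, such that
\[
\F_k\F_t-q^{-(\wt\F_k,\wt\F_t)}\F_t\F_k=\sum_{\mathbf{c}\in\Z_{\ge0}^{[k+1,t-1]}}A_{\mathbf{c}}\,\F(\mathbf{c}).
\]
\end{enumerate}
\end{theorem}

\begin{proof}
By \eqref{eq:F} and Lemma \ref{lem:chain}\,(iii),
\begin{equation}\label{eq:side}
\F_t\in\B_k^+\ \text{ if }t>k,\qquad\F_t\in\B_k^-\ \text{ if }t\le k.
\end{equation}

We begin with (ii). By \eqref{eq:side}, we can apply Lemma \ref{lem:chain}\,(i) with $k=r,r+1,\dots,s-1$ in turn, each time splitting off the rightmost power. Together with Corollary \ref{cor:inv}, this gives
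\[
\pair{\F(\mathbf{a}),\F(\mathbf{b})}=\prod_{k=r}^s\pair{\F_k^{a_k},\F_k^{b_k}}=\prod_{k=r}^s(f_{i_k}^{a_k},f_{i_k}^{b_k})_{\U}.
\]
Now (ii) follows from \eqref{eq:rankone}. The norms are nonzero, so the monomials are linearly independent.

Next we show that
\begin{equation}\label{eq:int}
P[m+1,n]=\B_m^+\cap\B_n^-\qquad(0\le m\le n\le L).
\end{equation}
Write $P=P[m+1,n]$. The inclusion $P\subset\B_m^+\cap\B_n^-$ follows from \eqref{eq:side}. Iterating Lemma \ref{lem:chain}\,(iii) gives $\B_n^-\subset P\,\B_m^-$. Under the isomorphism $\A\simeq\B_m^+\otimes\B_m^-$, we therefore have
\[
\B_m^+\cap\B_n^-\subset(\B_m^+\otimes1)\cap(P\otimes\B_m^-)=P\otimes1.
\]
This proves \eqref{eq:int}. In particular $P[r,s]$ is a subalgebra, which completes the proof of (i).

Finally, let $k<t$. By \eqref{eq:side}, $\F_t\in\B_k^+$ and $\F_k\in\B_{t-1}^-$. So Lemma \ref{lem:chain}\,(ii) and \eqref{eq:int} give
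\[
[\F_k,\F_t]_q\in\B_k^+\cap\B_{t-1}^-=P[k+1,t-1].
\]
This is (iii).
\end{proof}

The braid relations enter only in the following consequence.

\begin{corollary}[{\cite[Corollary 7.12]{OP}, \cite[\S4]{KKOP3}}]
For fixed $\xi$, the subalgebra generated by $\F_1,\dots,\F_L$ depends only on the positive braid represented by $(i_1,\dots,i_L)$.
\end{corollary}

\begin{proof}
By \eqref{eq:int} it equals $\A_{\ge\xi}\cap\T_{\le L}(\A_{<\xi})$, and $\T_{\le L}$ depends only on the braid.
\end{proof}

\begin{example}
Take type $A_2$, $\xi=0$ and the non-reduced sequence $(1,1,2)$. Put $z=q^{-1}-q$, $\kappa=q^{1/2}z$ and $g=\T_1(f_{2,0})=\kappa^{-1}[f_{1,0},f_{2,0}]_q$. Formula \eqref{eq:right} gives $gf_{1,1}=qf_{1,1}g+\kappa f_{2,0}$. Hence
\[
\F_1=f_{1,0},\qquad\F_2=f_{1,1},\qquad
\F_3=\kappa^{-1}[f_{1,1},g]_q=q^{1/2}f_{1,1}g-qf_{2,0}.
\]
Thus $\F_3$ involves two levels. By \eqref{eq:adj} we have $\pair{g,g}=z$, so
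\[
\pair{\F_3,\F_3}=qz^2+q^2z=z,
\]
in agreement with Theorem \ref{thm:main}\,(ii). By part (iii), $[\F_1,\F_3]_q$ is a polynomial in $\F_2$ of weight $-\al_1-\al_2$, so it must vanish. Indeed, the Serre relation $[f_{1,0},g]_q=0$ gives
\[
[\F_1,\F_3]_q=q^{1/2}(1-q^2)\,g-q\kappa\,g=0.
\]
\end{example}

\end{document}
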